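\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\ngo}{\mathfrak{n}} \nc{\ag}{\mathfrak{a}}
\nc{\hg}{\mathfrak{h}} \nc{\kg}{\mathfrak{k}} \nc{\ug}{\mathfrak{u}}
\nc{\sog}{\mathfrak{so}} \nc{\spg}{\mathfrak{sp}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\la}{\langle} \nc{\ra}{\rangle}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}}
\nc{\Ric}{\operatorname{Ric}} \nc{\Rc}{\operatorname{Rc}}
\nc{\Rm}{\operatorname{Rm}} \nc{\re}{\operatorname{Re}}
\nc{\Ker}{\operatorname{Ker}} \nc{\Diag}{\operatorname{Diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Long-time existence of the symplectic curvature flow]{Long-time existence of the symplectic curvature flow on unimodular Lie groups}
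\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the symplectic curvature flow starting at any left-invariant almost-K\"ahler structure on a unimodular Lie group exists for all positive times. This confirms the maximal existence time predicted by Streets and Tian for invariant structures on every quotient of a Lie group by a cocompact lattice. The curvature is at most $C_n(\sigma+1/t)$, where $\sigma$ is an explicit invariant of the symplectic class, and the solution is type-III exactly when $\sigma=0$. In particular, unimodular groups carry no nonflat shrinking solitons. Long-time existence is also obtained on all almost abelian groups, and it is shown to fail on some completely solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{symplectic curvature flow} (SCF) of Streets and Tian \cite{ST} extends the K\"ahler-Ricci flow to almost-K\"ahler manifolds $(M,\omega,g,J)$. In terms of the Chern-Ricci form $p$ and the Ricci tensor $\Rc$, it reads
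\begin{equation}\label{SCF}
\frac{\partial}{\partial t}\omega=-2p,\qquad
\frac{\partial}{\partial t}g=-2p^{1,1}(\cdot,J\cdot)-2\Rc^{2,0+0,2}.
\end{equation}
They conjectured that on a compact manifold the solution lasts as long as $[\omega(t)]$ stays in the symplectic cone.

For left-invariant structures on a Lie group $G$, equation \eqref{SCF} is an ODE on the Lie algebra $\ggo$. We write $(T_-,T_+)\ni0$ for the maximal interval of a solution. If $G$ has a cocompact lattice $\Gamma$, then $G$ is unimodular and $[\omega(t)]$ is constant on $\Gamma\backslash G$, so the conjecture predicts $T_+=\infty$. Pook verified this in examples and asked whether it holds in general \cite[Section 4]{P}.

The closest earlier result is due to Lauret and Will. They describe each almost-K\"ahler structure on an \emph{almost abelian} Lie algebra (one with an abelian ideal of codimension one) by a matrix
\begin{equation}\label{A}
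A=\begin{bmatrix}a&v^t\\0&A_1\end{bmatrix},\qquad a\geq0,\quad v\in\RR^{2n-2},\quad A_1\in\spg(n-1,\RR).
\end{equation}
They prove that $T_+=\infty$ if $v=0$ \cite[Theorem 1.1]{LW}, and that $|\Rm|\leq C/t$ if moreover $\tr A^2\geq0$. They also treat the compact solvmanifolds of dimension $4$, and they find finite-time singularities and a shrinking soliton on a non-solvable group \cite[Theorem 1.2]{LW}. Further immortal solutions come from nilpotent groups with $p=0$, where \eqref{SCF} is the anti-complexified Ricci flow of \cite{LeW}, and from explicit families and solitons (see \cite{L2,F}). To our knowledge, Pook's question was open even for nilmanifolds.

\subsection{Unimodular Lie groups}
A unimodular symplectic Lie algebra $(\ggo,\omega)$ is solvable \cite{LM}. Its \emph{roots} $\chi:\ggo\to\CC$ are the diagonal entries of the adjoint representation in a triangularizing basis of $\ggo\otimes\CC$. We set
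$$
\sigma=\sigma(\ggo,\omega):=\max\left\{|\omega^{-1}(\re\chi,\re\chi')|:\chi,\chi'\ \text{roots}\right\},
$$
where $\omega^{-1}$ is the symplectic form induced on $\ggo^*$. Let $R$ denote the scalar curvature.

\begin{theorem}\label{main}
Let $(\omega(t),g(t))$ be any left-invariant SCF-solution on a unimodular Lie group of dimension $2n$.
\begin{itemize}
\item[(i)] The solution is immortal, i.e. $T_+=\infty$.
\item[(ii)] The number $\sigma$ is constant along the flow, and for a constant $C_n$ depending only on $n$,
$$
-R(t)\geq2\sigma,\qquad|\Rm(t)|\leq C_n\left(\sigma+\frac1t\right),\qquad\forall t>0.
$$
Thus the solution is type-III (i.e. $\sup_{t>0}t|\Rm|<\infty$) if and only if $\sigma=0$.
\item[(iii)] If $T_-=-\infty$, then $|\Rm|\leq C_n\sigma$ at all times.
\item[(iv)] If the solution is self-similar and nonflat, then it is expanding when $\sigma=0$ and steady when $\sigma>0$.
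\end{itemize}
\end{theorem}

Part (i) answers Pook's question on all compact quotients $\Gamma\backslash G$. Part (iv) gives a positive answer, for unimodular groups, to the question in \cite[Section 1]{LW} of whether nonflat solitons must be steady or expanding. Roots vanish on nilpotent ideals, so $\sigma=0$ if $\ggo$ is nilpotent, is almost abelian, or has an abelian Lagrangian ideal. The last case covers the unimodular members of the LSA construction in \cite{LW}.

The case $\sigma>0$ occurs in dimension $6$ (Example \ref{static}). Unimodularity cannot be replaced by solvability, since there is a shrinking soliton on a completely solvable group of dimension $8$ (Example \ref{shrink}).

\subsection{Almost abelian solvmanifolds}
A separate computation removes the hypothesis $v=0$ from \cite[Theorem 1.1, (iv)]{LW} in the non-unimodular case too.

\begin{theorem}\label{aa}
Every left-invariant SCF-solution on an almost abelian Lie group is immortal and satisfies $-4/t\leq R(t)\leq0$ for $t>0$.
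\end{theorem}

We do not address convergence to solitons, which is proved in \cite{LW} for $v=0$.

\subsection{On the proof}
The main new ingredient is an inequality for filtered almost-K\"ahler Lie algebras (Proposition \ref{key}). It shows that a weighted volume is monotone along the SCF. This weighted volume is built from Lauret's stratification \cite{L1}, and the idea of using it as a Lyapunov function is due to B\"ohm and Lafuente \cite{BL}, for the Ricci flow. See \cite{FLS} for recent results on the homogeneous generalized Ricci and pluriclosed flows.

We use the monotonicity to show that ancient solutions with bounded curvature and $\sigma=0$ are flat. Theorem \ref{main} then follows by a blow-up argument in the style of Hamilton. Since curvature does not control the Lie bracket, this needs a compactness result (Proposition \ref{comp}), whose proof adapts Singer's approach to infinitesimal homogeneity \cite{Si}.

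\section{Preliminaries and notation}

Let $(\ggo,\omega,g,J)$ be an almost-K\"ahler Lie algebra with bracket $\mu=[\cdot,\cdot]$. This means that $g=\la\cdot,\cdot\ra$ is an inner product, $\omega=g(J\cdot,\cdot)$ is a $2$-form, $J^2=-I$ and
\begin{equation}\label{closed}
\omega([X,Y],Z)+\omega([Y,Z],X)+\omega([Z,X],Y)=0.
\end{equation}
For a linear map $A$ we put
$$
S(A)=\unm(A+A^t),\qquad A^c=\unm(A-JAJ),\qquad A^{ac}=\unm(A+JAJ).
$$
All norms are full tensor norms, and $\nabla$ is the Levi-Civita connection. We write $T*T'$ for a universal linear combination of contractions of $T\otimes T'$. Endomorphisms act on tensors as derivations.

The Chern-Ricci form is (see \cite[Proposition 4.1]{V}, \cite[Section 2]{LW})
\begin{equation}\label{p}
p(X,Y)=-\unm\tr(J\ad[X,Y])+\unm\tr\ad J[X,Y].
\end{equation}
By \cite[7.38]{Be}, the Ricci operator is $\Ric=\Ric^*-S(\ad H)$, where $\la H,X\ra=\tr\ad X$ and, for an orthonormal basis $\{f_l\}$,
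\begin{equation}\label{ric}
\la\Ric^*X,X\ra=-\unm|\ad X|^2-\unm\tr(\ad X)^2+\unc\sum_{l,m}\la[f_l,f_m],X\ra^2.
\end{equation}
Hence, if $Df_l=d_lf_l$ and $\mu_{lmr}=\la[f_l,f_m],f_r\ra$, then
\begin{equation}\label{ricD}
\tr(\Ric^*D)=\unc\sum(d_r-d_l-d_m)\mu_{lmr}^2-\unm\sum d_l\tr(\ad f_l)^2.
\end{equation}
Along the SCF we have $g'=-2g(Q\cdot,\cdot)$, where $Q$ is the symmetric operator given by
$$
\la QX,X\ra=p(X,JX)+\la\Ric^{ac}X,X\ra.
$$
Differentiating $\tr\Ric^*$ in an eigenbasis of $Q$ and comparing with \eqref{ricD} gives
\begin{equation}\label{evR}
(\tr\Ric^*)'=2\tr(\Ric^*Q).
\end{equation}
If $T<\infty$ and $\int_0^T|Q|\,dt<\infty$, then $g(t)$ stays in a compact set of inner products on $[0,T)$. As $|\omega|_g$ is constant, the solution then extends past $T$.

\subsection{Solvable Lie algebras}\label{solv}
Let $(\ggo,g)$ be unimodular, with an orthogonal splitting $\ggo=\ag\oplus\ngo$ in which $\ngo$ is a nilpotent ideal containing $[\ggo,\ggo]$. Put $\nu=\mu|_{\ngo\times\ngo}$ and $F=\mu|_{\ag\times\ag}$. For $a\in\ag$, decompose
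$$
A_a:=\ad a|_\ngo=S_a+K_a
$$
into its symmetric and skew parts. These maps are extended by zero on $\ag$, and we set $K_X=0$ for $X\in\ngo$. Then
$$
\mu(X,Y)=\lambda(X,Y)+K_XY-K_YX,
$$
where the tensor $\lambda$ has components $(\nu,F,S)$. From \eqref{ricD} and the Koszul formula,
\begin{equation}\label{R}
-R=\unc|\nu|^2+\unc|F|^2+\sum_a|S_a|^2,\qquad\nabla_X=K_X+\Gamma^\lambda_X.
\end{equation}
Here and below $\sum_a$ runs over an orthonormal basis of $\ag$, and $\Gamma^\lambda$ is the Koszul expression of $\lambda$, which is linear in $\lambda$. So $R$ controls $\lambda$, but not $K$.

The Jacobi identity for $\mu$ is equivalent to the one for $\nu$ together with
\begin{equation}\label{jac}
A_a\cdot\nu=0,\qquad\sum_{\rm cyc}A_aF(b,c)=0,\qquad[A_a,A_b]=\ad_\nu F(a,b).
\end{equation}

\section{SCF on unimodular Lie groups}

In Sections 3 to 6, Lie algebras are unimodular of dimension $2n$ unless stated otherwise. Thus $\Ric=\Ric^*$, invariant vector fields are divergence free, and invariant $(2n-1)$-forms are closed.

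\subsection{Conserved quantities}

\begin{lemma}\label{cons}
The volume form and $\sigma$ are constant along the SCF. Moreover, $\tr Q=0$ and $-R\geq2\sigma$.
\end{lemma}

\begin{proof}
By \eqref{p}, $\omega(t)-\omega(0)$ is the differential of an invariant $1$-form. So $\omega^n$ is constant, which means $\tr Q=0$. For closed $\alpha,\alpha'\in\ggo^*$, the form $\alpha\wedge\alpha'\wedge\omega^{n-1}$ is also constant, and hence so is $\omega^{-1}(\alpha,\alpha')$. This applies to the real parts of the roots, as they vanish on $[\ggo,\ggo]$.

Triangularizing $A_a$ in a unitary basis shows that $|S_a|^2\geq\sum_\chi(\re\chi(a))^2$. Therefore $-R\geq\sum_\chi|\re\chi|^2\geq2\sigma$ by \eqref{R}.
\end{proof}

\subsection{The velocity of the flow}
We normalize the Nijenhuis tensor by
$$
N_XY=N(X,Y)=\unc\left([X,Y]-[JX,JY]+J[JX,Y]+J[X,JY]\right).
$$
It is known from \cite{ST} that $Q-\Ric$ is quadratic in $N$. We need the exact expression.

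\begin{lemma}\label{QN}
$\la(Q-\Ric)X,X\ra=2\tr N_X^2$ for all $X\in\ggo$.
\end{lemma}

\begin{proof}
Let $A=\ad X$ and $B=\ad JX$. By \eqref{closed},
$$
\la[U,V],X\ra=\omega([U,V],JX)=-\la(JB+B^tJ)U,V\ra.
$$
So \eqref{ric} becomes
$$
\la\Ric X,X\ra=-\unm|A|^2-\unm\tr A^2+\unm|B|^2-\unm\tr(JB)^2.
$$
Averaging with the same formula for $JX$ gives
$$
\la\Ric^cX,X\ra=-\unm\tr(A^{ac})^2-\unm\tr(B^{ac})^2.
$$
Also, $p(X,JX)=-\unm\tr(J[A,B])=\tr(A^{ac}JB^{ac})$. The difference of these two quantities is $\unm\tr(A^{ac}+JB^{ac})^2$, and $A^{ac}+JB^{ac}=2N_X$.
\end{proof}

Let $D$ be a symmetric operator. Choose a unitary basis $\{Z_i\}$ of $\ggo^{1,0}$ with $D^cZ_i=b_iZ_i$, and set $c_{ijk}=\omega([Z_i,Z_j],Z_k)$. Then
$$
N(Z_i,Z_j)=\sqrt{-1}\sum_kc_{ijk}\overline{Z}_k,\qquad N(Z_i,\overline{Z}_j)=0,\qquad c_{ijk}+c_{jki}+c_{kij}=0.
$$
The operator $Q-\Ric$ commutes with $J$ by Lemma \ref{QN}, and
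\begin{equation}\label{QD}
\tr((Q-\Ric)D)=4\sum_{i,j,k}b_ic_{ijk}\overline{c_{ikj}}=\frac23\sum_{i,j,k}q_{ijk}.
\end{equation}
Here, with $(x_1,x_2,x_3)=(c_{jki},c_{kij},c_{ijk})$,
$$
q_{ijk}:=-2\re\left(b_ix_2\overline{x}_3+b_jx_3\overline{x}_1+b_kx_1\overline{x}_2\right).
$$
For $D=I$ we have $q_{ijk}=|x_1|^2+|x_2|^2+|x_3|^2$, and so $\tr Q=0$ yields
\begin{equation}\label{RN}
R=-|N|^2,\qquad|Q|\leq C_n|\Rm|.
\end{equation}
If $R=0$, then $\nabla=K$ by \eqref{R}, and $g$ is flat by \eqref{jac}. The structure is then flat K\"ahler, hence a fixed point of the flow. Consequently, a nonflat solution has $R<0$ at all times.

\subsection{Derivative estimates}
The next lemma is the homogeneous version of the Shi-type estimates in \cite{ST}. We include a proof because the group may have no compact quotient.

\begin{lemma}\label{shi}
If $|\Rm|\leq\Lambda$ on $[t_0-1,t_0]$, then $|\nabla^k\Rm|+|\nabla^k\omega|\leq C(n,k,\Lambda)$ at time $t_0$, for all $k$.
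\end{lemma}

\begin{proof}
An invariant tensor $T$ has constant norm, so $\la\Delta T,T\ra=-|\nabla T|^2$. If $T$ is a closed and coclosed form, the Weitzenb\"ock formula gives $\Delta T=\Rm*T$. Commuting derivatives, we obtain
\begin{equation}\label{boch}
|\nabla^{m+1}T|^2=\sum_{i=0}^m\nabla^i\Rm*\nabla^{m-i}T*\nabla^mT.
\end{equation}
Take $T=\omega$. For $m=0$ we get $|\nabla\omega|^2\leq C|\Rm|$. For $m\geq1$ we integrate the term $i=m$ by parts, which is allowed since invariant vector fields are divergence free. This gives
\begin{equation}\label{ell}
|\nabla^{m+1}\omega|^2\leq C|\nabla^{m-1}\Rm|^2+C\sum_{i<m}|\nabla^i\Rm|\,|\nabla^{m-i}\omega|\,|\nabla^m\omega|.
\end{equation}

Put $u_k=|\nabla^k\Rm|^2$, and assume that $u_0$ and all $u_i$ with $i<k$ are bounded on some time interval. By \eqref{ell}, $\nabla^i\omega$ is bounded there for $i\leq\max\{2,k+1\}$, and
$$
|\nabla^{k+2}\omega|^2\leq C(1+u_k),\qquad|\nabla^{k+3}\omega|^2\leq C(1+u_k+u_{k+1}).
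$$
On an almost-K\"ahler manifold, $(\nabla_Z\omega)(X,Y)$ is a constant multiple of $\omega(N(X,Y),Z)$. So Lemma \ref{QN} says that $g'=-2\Rc+h$ with $h=\nabla\omega*\nabla\omega$. The standard variation formula for the curvature now gives
\begin{align*}
u_k'&\leq-2u_{k+1}+C\sqrt{u_k}\Big(|\nabla^{k+2}h|+\sum_{i+l=k}|\nabla^i\Rm|\big(|\nabla^l\Rm|+|\nabla^lh|\big)\Big)\\
&\leq-u_{k+1}+C(1+u_k).
\end{align*}
If $k\geq1$ and the interval starts at $t_1$, then the derivative of $(t-t_1)u_k+Lu_{k-1}$ is bounded above for a large constant $L$. This bounds $u_k$ away from $t_1$, and the lemma follows by induction.
\end{proof}

\section{A monotone quantity}

\subsection{An inequality for filtrations}
Given a symmetric operator $D\geq0$, let $\ggo_s$ be the sum of its eigenspaces with eigenvalue at least $s$. We call $D$ \emph{admissible} if $[\ggo_s,\ggo_{s'}]\subset\ggo_{s+s'}$ for all $s,s'\geq0$. No compatibility of $D$ with $\omega$ or $J$ is required.

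\begin{lemma}\label{schur}
Let $b_1,b_2,b_3\geq0$ have sum $b>0$, and let $x_1,x_2,x_3\in\CC$ have sum zero. Then
$$
-2\re(b_1x_2\overline{x}_3+b_2x_3\overline{x}_1+b_3x_1\overline{x}_2)+\frac{|b_1x_1+b_2x_2+b_3x_3|^2}{2b}\geq0.
$$
If $b_1b_2b_3>0$, equality holds only for $x_1=x_2=x_3=0$.
\end{lemma}

\begin{proof}
In the variables $(x_1,x_2)$, this hermitian form has matrix
$$
\begin{bmatrix}2b_2&b_1+b_2-b_3\\b_1+b_2-b_3&2b_1\end{bmatrix}+\frac{ww^t}{2b},\qquad w=\begin{bmatrix}b_1-b_3\\b_2-b_3\end{bmatrix}.
$$
The diagonal entries are nonnegative and the determinant is $9b_1b_2b_3/b$.
\end{proof}

\begin{proposition}\label{key}
If $D$ is admissible, then
$$
\tr(QD)\geq\unm\tr(\Ric D)\geq0.
$$
If $\tr(QD)=0$, then $D$ is a derivation and $\omega(N(X,Y),Z)=0$ for all $X,Y,Z\perp\Ker D^c$.
\end{proposition}

\begin{proof}
We use the notation of \eqref{ricD} and \eqref{QD}. By admissibility, $\ad f_l$ is nilpotent if $d_l>0$, and
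\begin{equation}\label{wts}
0\leq d_r-d_l-d_m\leq d_r\qquad\text{whenever }\mu_{lmr}\neq0.
\end{equation}
Thus $\tr(\Ric D)=W/4$, where $W:=\sum(d_r-d_l-d_m)\mu_{lmr}^2\geq0$.

Let $\eta(X,Y)=D[X,Y]-[DX,Y]-[X,DY]$, and consider the $3$-form
$$
\psi(X,Y,Z)=\sum_{\rm cyc}\omega(\eta(X,Y),Z).
$$
Applying \eqref{closed} with $D$ inserted in each of the three arguments, we find
$$
\psi(X,Y,Z)=\sum_{\rm cyc}\big(\omega(D[X,Y],Z)+\omega([X,Y],DZ)\big)=2\sum_{\rm cyc}\omega([X,Y],D^cZ).
$$
So $\psi(Z_i,Z_j,Z_k)=2s_{ijk}$, where $s_{ijk}:=b_ic_{jki}+b_jc_{kij}+b_kc_{ijk}$. Put
$$
b_{ijk}=b_i+b_j+b_k,\qquad E=\sum_{i,j,k}\frac{|s_{ijk}|^2}{b_{ijk}}.
$$
If $b_{ijk}=0$, then $s_{ijk}=q_{ijk}=0$, and all quotients by $b_{ijk}$ are read as zero.

We claim that $E\leq\frac38W$. Let $\phi$ be the real $3$-form of type $(3,0)+(0,3)$ with $\phi(Z_i,Z_j,Z_k)=s_{ijk}/b_{ijk}$. Using the basis $\{Jf_r\}$ in the last slot,
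$$
4E=\la\psi,\phi\ra=3\sum(d_r-d_l-d_m)\,\mu_{lmr}\,\phi(f_l,f_m,Jf_r).
$$
The quadratic form $X\mapsto|\phi(\cdot,\cdot,X)|^2$ is $J$-invariant, so its traces against $D$ and $D^c$ agree. Hence
$$
\sum d_r\,\phi(f_l,f_m,Jf_r)^2=2\sum_{i,j,k}b_k\frac{|s_{ijk}|^2}{b_{ijk}^2}=\frac23E.
$$
By Cauchy-Schwarz and \eqref{wts}, $16E^2\leq9W\cdot\frac23E$, which proves the claim.

Equation \eqref{QD} now gives
$$
\tr(QD)=\frac W4-\frac E3+\frac23\sum\Big(q_{ijk}+\frac{|s_{ijk}|^2}{2b_{ijk}}\Big)\geq\frac W8,
$$
since each term of the sum is nonnegative by Lemma \ref{schur}. If $\tr(QD)=0$, then $W=0$, so $D$ is a derivation. Each term of the sum vanishes as well, so $c_{ijk}=0$ whenever $b_ib_jb_k>0$.
\end{proof}

\subsection{The equality case}
This is where the invariant $\sigma$ enters.

\begin{proposition}\label{equal}
Assume that $\sigma=0$, and that $\tr(QD)=0$ for an admissible $D$ whose image contains $[\ggo,\ggo]$. Then $\tr(\Ric Q)\geq\varepsilon_nR^2$, where $\varepsilon_n>0$ depends only on $n$.
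\end{proposition}

\begin{proof}
Let $\ngo$ be the image of $D$, which is a nilpotent ideal, and let $\ag=\Ker D$. Since $D$ is a derivation, $[\ag,\ag]\subset\ag\cap\ngo=0$. Put
$$
\ag_0=\Ker D^c=\ag\cap J\ag,\qquad\hg=\ag_0^\perp\supset\ngo.
$$
Then $\hg$ is a $J$-invariant unimodular ideal, and it is K\"ahler by Proposition \ref{key}. Applying \eqref{RN} and \eqref{R} to $\hg$, we see that $\ngo$ is abelian. We also see that for $a\in\ag\cap\hg$ we have $S_a=0$, and that $\ad a|_\hg=\nabla^\hg_a$ commutes with $J$. Thus $\ad a\in\spg(\omega)$ for such $a$.

By \eqref{closed}, the condition $\ad a\in\spg(\omega)$ is equivalent to $\omega(a,[\ggo,\ggo])=0$. The latter holds for $a\in\ag_0$, because $Ja\perp\ngo$. So both hold for all $a\in\ag$. For $X\in\ngo$ we deduce that $\tr(J\ad X)=\sum_a\omega([X,a],a)=0$. Hence $p=0$ and $\tr(\Ric Q)=|\Ric^{ac}|^2$.

By \eqref{ric}, $\Ric=M-B$, where
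$$
M=\unm\sum_a[A_a,A_a^t],\qquad B|_\ngo=0,\qquad\la Ba,a'\ra=\tr(S_aS_{a'}).
$$
The operator $M$ is symmetric, lies in $\spg(\omega)$ and is supported on $\ngo$. The operator $B$ is supported on the $J$-invariant subspace $\ag_0$. Therefore
$$
|\Ric^{ac}|^2=|M|^2+|B^{ac}|^2,\qquad-R=\tr B.
$$

The $A_a$ commute, so they are upper triangular in a common unitary basis of $\ngo\otimes\CC$. Let $U_a$ be their strictly upper triangular parts. As in Henrici's bound for the departure from normality, we pair $2M$ with $\Diag(1,2,3,\dots)$. The result is $\sum_a\sum_{i<l}(i-l)|(U_a)_{il}|^2$, so $\sum_a|U_a|^2\leq C_n|M|$. Since $|S_a|^2=\sum_\chi(\re\chi(a))^2+\unm|U_a|^2$, it follows that
$$
|B-B_0|\leq C_n|M|,\qquad B_0:=\sum_\chi\re\chi\otimes\re\chi.
$$
Finally, $\sigma=0$ gives $\tr(B_0JB_0J)=0$, that is, $|B_0|^2=2|B_0^{ac}|^2$. We conclude that $\tr B\leq C_n(|B^{ac}|+|M|)\leq C_n|\Ric^{ac}|$.
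\end{proof}

\subsection{The weighted volume}
We use the following result from geometric invariant theory, where $h\cdot\nu=h\nu(h^{-1}\cdot,h^{-1}\cdot)$ for an invertible $h$. In the notation of \cite{L1}, $D=I+\beta/|\beta|^2$.

\begin{theorem}[{\cite[Section 2, in particular 2.10, 2.12, 2.14, 2.17]{L1}}]\label{git}
Let $\nu\neq0$ be a nilpotent Lie bracket on a euclidean space $\ngo$. There is a positive definite operator $D$ on $\ngo$, with $\kappa:=\tr(I-D)>0$, such that:
\begin{itemize}
\item[(i)] its filtration satisfies $\nu(\ngo_s,\ngo_{s'})\subset\ngo_{s+s'}$ and is preserved by all derivations of $\nu$;
\item[(ii)] if $\nu_0$ is the orthogonal projection of $\nu$ onto the space of brackets annihilated by $D$, then $|e^X\cdot\nu_0|$ has a positive lower bound as $X$ ranges over the symmetric maps with $[X,D]=0$ and $\tr(X(D-I))=0$.
\end{itemize}
\end{theorem}

Consider a solution on a non-abelian $\ggo$ with nilradical $\ngo$. Apply the theorem to $(\ngo,g(0))$, or take $D=I$ and $\kappa=0$ if $\ngo$ is abelian. Extending $D$ by zero on $\ngo^\perp$ gives an admissible operator. We keep its filtration $\{\ggo_s\}$ fixed, and let $D_t$ be the $g(t)$-symmetric operator with this filtration. Each $D_t$ is admissible and has image $\ngo$.

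Let $v_s(t)$ be the volume density induced by $g(t)$ on $\ggo_s/\ggo_{>s}$, normalized by $v_s(0)=1$, and define
$$
\Phi(t):=\prod_{s>0}v_s(t)^s.
$$

\begin{proposition}\label{mono}
We have $(\log\Phi)'=-\tr(QD_t)\leq0$. Moreover, $\Phi(t)\leq C|\mu|_{g(t)}^m$ for constants $C,m>0$ independent of $t$.
\end{proposition}

\begin{proof}
The first claim follows from $g'=-2g(Q\cdot,\cdot)$ and Proposition \ref{key}. Since the total volume is constant,
$$
\Phi=v_0^{-1}\prod_{s>0}v_s^{s-1}.
$$
The nilradical is the common kernel of the roots, so $(\ggo/\ngo)^*$ has a basis $\alpha_1,\dots,\alpha_k$ of real and imaginary parts of roots. As $|\alpha_i|_{g(t)}\leq|\mu|_{g(t)}$, we get
$$
v_0^{-1}=C|\alpha_1\wedge\dots\wedge\alpha_k|_{g(t)}\leq C|\mu|^k_{g(t)}.
$$

The remaining product equals $1$ if $\nu=0$. Otherwise, write $g(t)|_\ngo=g(0)(h\cdot,h\cdot)$ with $h$ preserving the filtration. Let $h_0=oe^X$ be the polar decomposition of the block diagonal part of $h$. The product then equals $e^{\tau}$, where $\tau=\tr(X(D-I))$. The projection of $h\cdot\nu$ is $h_0\cdot\nu_0$, and Theorem \ref{git}, (ii) applies to $X+\frac\tau\kappa I$. Thus
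$$
|\nu|_{g(t)}=|h\cdot\nu|\geq|e^X\cdot\nu_0|\geq c\,e^{\tau/\kappa},\qquad c>0.
$$
The bound follows with $m=k+\kappa$, which is positive because $\ggo$ is not abelian.
\end{proof}

\section{Limits of solutions}

For a solution on $\ggo$, let $\ug$ be the Lie algebra of those derivations of $\ggo$ which annihilate $g(t)$ and $\omega(t)$. It does not depend on $t$, by uniqueness for ODEs. We call the solution \emph{reduced} if $\tr(u\ad X)=0$ for all $u\in\ug$ and $X\in\ggo$. The last part of the next result says that reduced solutions with bounded curvature and unbounded brackets gain symmetry in the limit.

\begin{proposition}\label{comp}
Let $(\ggo_j,\mu_j,\omega_j(t),g_j(t))$ be solutions with $|\Rm_j|\leq\Lambda$ on $[-T_j,0]$, where $T_j\to\infty$, and with $\dim\ug_j=d$. After passing to a subsequence, there are a solution $(\omega(t),g(t))$, $t\leq0$, on a unimodular Lie algebra $\ggo$ of dimension $2n$, and a subalgebra $\kg\subset\ug$, such that:
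\begin{itemize}
\item[(i)] $|\Rm(t)|=\lim|\Rm_j(t)|$ for all $t\leq0$;
\item[(ii)] $\sigma\leq\lim\sigma_j$;
\item[(iii)] $\dim\kg\geq d$, and $\tr(u\ad X)=0$ for all $u\in\kg$, $X\in\ggo$;
\item[(iv)] $\dim\kg>d$ if the given solutions are reduced and $|\mu_j|_{g_j(0)}\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We pass to subsequences freely. Identify each $(\ggo_j,g_j(0))$ isometrically with one euclidean space $\ag\oplus\ngo$, so that $\ngo$ is the nilradical. Let $\lambda_j$ and $K^j$ be as in Section \ref{solv}. The $\lambda_j$ are bounded by \eqref{R}. In this proof, norms and $\nabla$ refer to time $0$, bounds are uniform in $j$, and the index $j$ is often omitted.

For a tensor $T$, let $\partial T$ be the tensor $X\mapsto K_X\cdot T$. The components of $\partial^mT$ are the tensors $K_{a_1}\cdots K_{a_m}\cdot T$ with $a_i\in\ag$. The operator $\partial$ obeys the Leibniz rule, and $\nabla T=\partial T+\lambda*T$ by \eqref{R}. By induction,
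\begin{equation}\label{poly}
\nabla^mT-\partial^mT\ \text{ is a universal polynomial in }\ \partial^i\lambda,\ \partial^iT,\quad i<m.
\end{equation}
The last equation in \eqref{jac} reads
\begin{equation}\label{KK}
[K_a,K_b]=\ad_\nu F(a,b)-[S_a,S_b]-[K_a,S_b]-[S_a,K_b],
\end{equation}
and its right-hand side is a polynomial in $\lambda$ and $\partial\lambda$. Since $K_{[X,Y]}=0$,
\begin{align*}
[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}={}&[K_X,K_Y]+(K_X\cdot\Gamma^\lambda)_Y-(K_Y\cdot\Gamma^\lambda)_X\\
&+[\Gamma^\lambda_X,\Gamma^\lambda_Y]-\Gamma^\lambda_{\lambda(X,Y)}.
\end{align*}
So the curvature of $\nabla$ is also a universal polynomial in $\lambda$ and $\partial\lambda$.

\medskip\noindent\emph{Step 1: all $\partial^m\lambda$, $\partial^mg(t)$ and $\partial^m\omega(t)$ are bounded.}
For a unit vector $a\in\ag$, the form $\alpha=\la a,\cdot\ra$ is closed and coclosed. All $\nabla^m\alpha$ are therefore bounded, by \eqref{boch} and Lemma \ref{shi}. Moreover $\nabla\alpha=-\la S(\ad a)\cdot,\cdot\ra$, and the blocks of $S(\ad a)$ are given by $S_a$ and $\unm F(a,\cdot)$.

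Assume that $\partial^i\lambda$ is bounded for $i<m$. Then \eqref{poly}, applied to $\nabla\alpha$, bounds $\partial^mS$ and $\partial^mF$. The identity $K_a\cdot\nu=-S_a\cdot\nu$ bounds $\partial^m\nu$. Hence all $\partial^m\lambda$ are bounded.

Now fix a compact time interval. On it the metrics $g(t)$ are uniformly equivalent, by \eqref{RN}. Let $\nabla^t$ be the connection of $g(t)$, and put $L=\nabla^t-\nabla$. By Lemma \ref{shi}, the tensors $g,\omega,g',\omega',L'$ have bounded $\nabla^t$-derivatives of all orders. If $\nabla^iL$ is bounded for $i<m$, then their $m$-th $\nabla$-derivatives are bounded too, and integrating $\nabla^mL'$ in time bounds $\nabla^mL$. By induction and \eqref{poly}, the tensors $\partial^mg(t)$ and $\partial^m\omega(t)$ are bounded and uniformly Lipschitz in $t$.

\medskip\noindent\emph{Step 2: the limit of $K$.}
Let $\mathcal F$ be the family of sequences
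$$
T_j=K^j_{a_1}\cdots K^j_{a_m}\cdot T^0_j,\qquad m\geq0,\quad a_i\in\ag,
$$
where $T^0_j$ is $\lambda_j$, $g_j(t)$ or $\omega_j(t)$ for a fixed $t\leq0$. By Arzel\`a-Ascoli we may assume that all of them converge, locally uniformly in $t$. Limits are written without the index $j$. Let $\kg\subset\sog(\ngo)$ be the subalgebra annihilating all these limits.

Fix $a\in\ag$ and a finite tuple $T_j$ of members of $\mathcal F$, and let $\dot T=\lim K_a^j\cdot T_j$. The map $e^{sK^j_a}$ is orthogonal and $K_a^j\cdot K_a^j\cdot T_j$ is bounded, so
$$
|e^{sK^j_a}\cdot T_j-T_j-sK^j_a\cdot T_j|\leq Cs^2.
$$
Thus $T+s\dot T$ lies within distance $Cs^2$ of the compact orbit $\mathrm{SO}(\ngo)\cdot T$, and so $\dot T$ is tangent to this orbit. In other words, the affine space $\{K\in\sog(\ngo):K\cdot T=\dot T\}$ is nonempty.

A tuple for which this space has minimal dimension gives a solution valid for all of $\mathcal F$. These solutions form a coset of $\kg$. So there is a unique $K_a\in\sog(\ngo)$, linear in $a$, with
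\begin{equation}\label{Klim}
K_a\perp\kg,\qquad K_a\cdot T=\lim K_a^j\cdot T_j\quad\text{for all }(T_j)\in\mathcal F.
\end{equation}
With $\partial$ defined by this $K$, it follows that $\partial^mT=\lim\partial^mT_j$ for all $m$.

If $u\in\kg$, then $u$ annihilates both $T$ and $K_a\cdot T$, so $[u,K_a]\in\kg$. On the other hand, $[u,K_a]\in[\kg,\kg^\perp]\subset\kg^\perp$. Hence $[u,K_a]=0$.

\medskip\noindent\emph{Step 3: the limit solution.}
Define $\mu(X,Y)=\lambda(X,Y)+K_XY-K_YX$. It is annihilated by $\kg$. The limit $\nu$ is a nilpotent Lie bracket. The first two equations in \eqref{jac} involve only $\lambda$ and $\partial\lambda$, so they pass to the limit.

For the third, put $u=[A_a,A_b]-\ad_\nu F(a,b)$. By \eqref{KK}, $u=[K_a,K_b]-\lim[K^j_a,K^j_b]$, and so $u\in\kg$ by \eqref{Klim}. Thus $u$ commutes with $A_a$, which gives $\tr(u[A_a,A_b])=0$. Also,
\begin{equation}\label{trnil}
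\tr(w\ad_\nu X)=0,\qquad\forall w\in\kg,\ X\in\ngo,
\end{equation}
since the derivation $w$ preserves the lower central series of $\nu$, while $\ad_\nu X$ maps each term into the next. Therefore $\tr u^2=0$, and $u=0$ because it is skew.

So $\mu$ is a Lie bracket, and it is unimodular since $\tr S_a=0$. By \eqref{poly}, all covariant derivatives of $g_j(t)$ and $\omega_j(t)$ converge to those of $g(t)$ and $\omega(t)$, computed with $\mu$. The curvature of $\nabla$ converges as well. At time $t$, the tensors $d\omega$, $\Rm$ and the right-hand sides of \eqref{SCF} are universal continuous functions of these data. Passing to the limit in the integral form of \eqref{SCF}, we see that $(\omega(t),g(t))$ is an almost-K\"ahler solution satisfying (i), with $\kg\subset\ug$.

\medskip\noindent\emph{Step 4: parts {\rm(iii)} and {\rm(iv)}.}
The trace identity in (iii) follows from \eqref{trnil} and $K_a\perp\kg$. A derivation of a solvable Lie algebra takes values in the nilradical, so $\ug_j\subset\sog(\ngo)$. Hence $\ug_j$ annihilates $\lambda_j$, commutes with each $K_a^j$, and annihilates the $j$-th term of every sequence in $\mathcal F$. Its limit $\ug_\infty$ in the Grassmannian is thus a $d$-dimensional subspace of $\kg$.

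In case (iv) we have $K_a^j\perp\ug_j$, and $|K_a^j|\to\infty$ for some $a$. By Step 1, a limit of $K^j_a/|K^j_a|$ is a unit vector in $\kg$. It is orthogonal to $\ug_\infty$, so $\dim\kg>d$.

\medskip\noindent\emph{Step 5: part {\rm(ii)}.}
Fix $a\in\ag$, and abbreviate the corresponding maps on $\ngo$ by $A_j=S_j+K_j$ and $A=S+K$. Put $c_j(s)=e^{-sK_j}S_je^{sK_j}$, and let $f$ be the characteristic polynomial of $-\ad K$ on $\operatorname{End}(\ngo)$. By Step 2,
$$
|f(\tfrac{d}{ds})c_j(s)|=|f(-\ad K_j)S_j|\longrightarrow|f(-\ad K)S|=0.
$$
All derivatives of $c_j$ at $s=0$ converge to those of $c(s)=e^{-sK}Se^{sK}$. Hence $c_j\to c$ locally uniformly. Since $e^{-sK_j}e^{sA_j}$ solves $Y'=c_jY$, the operator norms satisfy $\|e^{sA_j}\|\to\|e^{sA}\|$.

Let $\rho_j(a)$ and $\rho(a)$ be the largest real parts of the eigenvalues of $A_j$ and $A$. In a unitary basis making $A_j$ upper triangular, its off-diagonal entries are bounded by $2|S_j|$. Conjugating by $\Diag(s,s^2,s^3,\dots)$ makes them $O(1/s)$, and so
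$$
\|e^{sA_j}\|\leq Cs^{2n}e^{s\rho_j(a)},\qquad s\geq1.
$$
The real parts of the roots of $\mu_j$ are bounded, so we may assume that they converge. Using $e^{s\rho(a)}\leq\|e^{sA}\|$ and letting first $j\to\infty$ and then $s\to\infty$, we get $\rho(a)\leq\lim\rho_j(a)$.

The functions $\rho$ and $\rho_j$ are the support functions of the convex hulls of the real parts of the roots. (The zero roots do not matter, as $\tr A_a=0$.) So the real part of each root of $\mu$ is a convex combination of limits of real parts of roots of $\mu_j$. Since $\omega_j(0)\to\omega(0)$, part (ii) follows by bilinearity.
\end{proof}

\section{Long-time existence}

For $r>0$, the parabolic rescaling $r(\omega,g)(t_0+t/r)$ is again a solution. It divides $|\Rm|$, $|\mu|^2$ and $\sigma$ by $r$, and it preserves $\ug$ and the property of being reduced.

\subsection{Ancient solutions}

\begin{theorem}\label{liou}
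A solution on $(-\infty,0]$ with bounded curvature and $\sigma=0$ is flat.
\end{theorem}

\begin{proof}
Suppose that there are nonflat solutions of this kind in dimension $2n$, and let $d$ be the largest value of $\dim\ug$ among them. Apply Proposition \ref{comp} to a constant sequence attaining $d$. The result is a nonflat solution of the same kind, and $\kg=\ug$ by maximality. It is therefore reduced, with $\dim\ug=d$. We work with this solution.

Choose $t_j\to-\infty$ such that
$$
r_j:=|\Rm(t_j)|\geq\unm\sup_{t\leq t_j}|\Rm(t)|.
$$
The rescalings $r_j(\omega,g)(t_j+t/r_j)$ are reduced. They have $\sigma=0$, $|\Rm|\leq2$ for $t\leq0$, and $|\Rm(0)|=1$. By Proposition \ref{comp}, (iv) and the maximality of $d$, their brackets are bounded at time $0$. That is,
$$
|\mu|^2_{g(t_j)}\leq Cr_j\leq C'.
$$
Proposition \ref{mono} now gives $1=\Phi(0)\leq\Phi(t_j)\leq Cr_j^{m/2}$. Hence the $r_j$ are bounded away from zero, and the monotone function $\Phi$ has a finite positive limit as $t\to-\infty$.

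Identify $(\ggo,g(t_j))$ with $(\ggo,g(0))$ by linear isometries preserving the filtration $\{\ggo_s\}$. The resulting brackets are bounded, so a subsequence converges to a unimodular bracket $\mu_\infty$. This bracket respects the filtration and takes values in $\ggo_{>0}$. Since $Q$ is bounded, the translated solutions $(\omega,g)(t_j+t)$ subconverge locally uniformly to a solution for $\mu_\infty$ on $(-\infty,0]$. The limit is nonflat, and it has $\sigma=0$ by continuity of eigenvalues. For every $T>0$ it satisfies
$$
\int_{-T}^0\tr(QD_t)\,dt=\lim_j\big(\log\Phi(t_j-T)-\log\Phi(t_j)\big)=0.
$$
So $\tr(QD_t)\equiv0$ by Proposition \ref{key}. Proposition \ref{equal} and \eqref{evR} then give $R'\geq2\varepsilon_nR^2$. Thus the positive function $-1/R$ has derivative at least $2\varepsilon_n$ on all of $(-\infty,0]$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
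The constancy of $\sigma$ and the bound $-R\geq2\sigma$ are Lemma \ref{cons}. Suppose that the upper bound in (ii) fails on $(0,T_+)$ for every constant. Then there are solutions of dimension $2n$ and times $t_j>0$ with
$$
|\Rm_j(t_j)|>j(\sigma_j+1/t_j).
$$
Let $s_j$ maximize $t|\Rm_j(t)|$ on $[0,t_j]$, and put $r_j=|\Rm_j(s_j)|$. Then
$$
r_js_j>j,\qquad r_j>j\sigma_j,\qquad|\Rm_j|\leq2r_j\ \text{ on }[s_j/2,s_j].
$$
Apply Proposition \ref{comp} to a subsequence of the rescalings $r_j(\omega_j,g_j)(s_j+t/r_j)$. We obtain a solution on $(-\infty,0]$ with $|\Rm|\leq2$, $|\Rm(0)|=1$ and $\sigma=0$. This contradicts Theorem \ref{liou}.

So the bound holds on $(0,T_+)$. If $T_+$ were finite, $Q$ would be bounded on $[0,T_+)$ by \eqref{RN}, and the solution would extend. This proves (i) and (ii). Part (iii) follows by applying (ii) with initial times tending to $-\infty$.

For (iv), a self-similar solution has the form $(1-2ct)\varphi_t^*(\omega,g)$ with $\varphi_t$ diffeomorphisms. It is expanding, steady or shrinking according as $c<0$, $c=0$ or $c>0$. In the nonflat case, $R(t)=R(0)/(1-2ct)$ with $R(0)<0$. Part (i) excludes $c>0$. By (ii), $R(t)\to0$ if and only if $\sigma=0$, so this condition is equivalent to $c<0$. \qed

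\subsection{Examples}

\begin{example}\label{static}
Let $\ggo=\RR^2\ltimes\RR^4$ have orthonormal basis $e_1,\dots,e_6$, with $e_1$ and $e_2$ acting on $\RR^4$ by $\Diag(1,-1,0,0)$ and $\Diag(0,0,1,-1)$. Take
$$
\omega=e^1\wedge e^2+e^3\wedge e^4+e^5\wedge e^6.
$$
This Lie algebra underlies a well-known compact solvmanifold (see \cite{TV}). Here $\sigma=1$, $p=0$ and $\Ric=\Diag(-2,-2,0,0,0,0)$, so $\Ric^{ac}=0$. The structure is a nonflat fixed point of the flow, and the term $\sigma$ cannot be dropped from Theorem \ref{main}. We claim no novelty for this example; non-K\"ahler static structures in dimensions at least $6$ appear in \cite{P} and were announced in \cite{M}.
\end{example}

\begin{example}\label{shrink}
Let $[e_2,e_1]=e_1$, and let this algebra act on each of $k\geq3$ planes, with bases $\{x_i,y_i\}$, by
$$
\theta_1=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad\theta_2=\frac12\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
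$$
The semidirect product is completely solvable and not unimodular. Declare the whole basis orthonormal, and set $Je_1=e_2$, $Jx_i=y_i$. The form $\omega$ is closed because $\theta_1,\theta_2\in\spg(1,\RR)$.

We have $\tr(J\ad e_1)=k-1$ and $H=e_2$, so \eqref{p} gives $p=(\frac k2-1)e^1\wedge e^2$. The Ricci operator equals $-(1+\frac k2)I$ on the span of $e_1,e_2$. On each plane it equals $\unm[\theta_1,\theta_1^t]-\theta_2=0$. Thus $\Ric^{ac}=0$.

Neither $p$ nor the condition $\Ric^{ac}=0$ changes when the span of $e_1,e_2$ is rescaled. So the SCF multiplies the structure on this span by $1-(k-2)t$ and leaves it fixed on $\RR^{2k}$. Dilations of $\RR^{2k}$ are automorphisms, so this is a shrinking soliton with $T_+=1/(k-2)$.
\end{example}

\section{Almost abelian solvmanifolds}

In this section $\ggo$ is almost abelian and need not be unimodular. We recall the following from \cite[Section 4]{LW}. Any almost-K\"ahler structure on $\ggo$ has an orthonormal basis such that $Je_1=e_{2n}$, the vectors $e_1,\dots,e_{2n-1}$ span an abelian ideal, and $e_{2n}$ acts on this ideal by a matrix \eqref{A}. Let $J_1$ be the restriction of $J$ to the span of $e_2,\dots,e_{2n-1}$. Decompose $A_1=S+K$ into its symmetric and skew parts, and put
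$$
\gamma=|v|^2+|S|^2,\qquad M=\unm[A_1,A_1^t]-\unm(vv^t)^{ac},
$$
$$
r=\unc A_1v-\tfrac a2v,\qquad c=\unm A_1^tv+av.
$$
Then $Q$ is the symmetric part of
$$
\begin{bmatrix}-a^2+\gamma/2&(r-c)^t&0\\r&M-aS&J_1(r-c)\\0&(J_1r)^t&-a^2-\gamma/2\end{bmatrix}.
$$

\begin{proof}[Proof of Theorem \ref{aa}]
Let $f=-\tr\Ric^*=a^2+\unm|v|^2+|S|^2$ and $y=\unm(A_1v-av)$. By \eqref{ric},
$$
\Ric^*=\begin{bmatrix}\unm|v|^2&y^t&0\\y&\unm[A_1,A_1^t]-\unm vv^t&0\\0&0&-f\end{bmatrix}.
$$
The maps $M$ and $S$ anticommute with $J_1$. We also have $\la S,M\ra=-\unm\la Sv,v\ra$ and $2r-c=Kv-2av$. Multiplying out gives
$$
\tr(\Ric^*Q)=a^4+\tfrac32a^2\gamma+\unm\gamma^2+|M|^2+\unm|Kv|^2+\unm\la Kv-av,Sv\ra.
$$
Since $|Kv-av|^2\leq|Kv|^2+a^2\gamma$ and $|Sv|\leq\gamma/2$, the last term is at least $-\unc|Kv|^2-\unc a^2\gamma-\frac1{16}\gamma^2$. By \eqref{evR},
$$
f'\leq-\unm\left((a^2+\gamma)^2+|M|^2+|Kv|^2\right).
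$$
Every entry of $Q$ is bounded by $C_n(a^2+\gamma+|M|+|Kv|)$, so $f'\leq-\varepsilon_n|Q|^2$ for some $\varepsilon_n>0$. As $f\geq0$, we get $\int_0^{T_+}|Q|^2dt<\infty$, which forces $T_+=\infty$.

Finally, $f\leq a^2+\gamma$ gives $f'\leq-\unm f^2$, and so $f\leq2/t$. The bound on the scalar curvature follows from $-R=a^2+f\leq2f$.
\end{proof}

\end{document}
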